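\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\cB{\mathcal{B}} \newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}} \newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\CC{\mathbb{C}} \newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\frm{\mathfrak{m}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\kq}{\mathrm{K}'_{*}}
\newcommand{\kg}[1]{\mathrm{K}'_{*}(#1)_{\mathbf g}}
\newcommand{\ci}{\mathcal{I}_{\mmu}}
\newcommand{\cir}[1]{\mathcal{I}_{\mmu_{#1}}}
\newcommand{\res}{\operatorname{res}}
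\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\step}[1]{\smallskip\textit{#1.}\;}

\title{On the Lefschetz-Riemann-Roch isomorphism for stacks\\
with finite cyclotomic inertia: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{Sa}, F.~Sala identified the rational K-theory of coherent sheaves on a
quotient stack with finite cyclotomic inertia with a twisted form of the
geometric K-theory of that inertia, covariantly for proper relatively tame maps.
We give a short proof, starting from the basic properties of equivariant
K-theory. The main point is that the centralizer of a homomorphism
$\mmu_r\to\GL_n$ is cut out by matrix entries, and so has an explicit Koszul
resolution. The same computation extends Sala's closed formula for the
isomorphism from three classes of regular stacks to all of them.
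\end{abstract}

\bigskip
The Riemann-Roch theorem of B.~To\"en \cite{To} compares the K-theory of a
Deligne-Mumford stack with that of its inertia. G.~Vezzosi and A.~Vistoli
\cite{VV02} decomposed the equivariant K-theory of a regular space according to
the fixed loci of subgroups isomorphic to $\mmu_r$. Building on these papers and
on the thesis of L.~Schadeck \cite{Sc}, F.~Sala proved the following
\cite[Theorem~6.2]{Sa}. Let $\cX$ be a separated quotient stack whose cyclotomic
inertia $\rho\colon\ci\cX\to\cX$ is finite, and let $\alpha$ be the twist map.
Then
\[
p_*=\rho_*\alpha_*\colon
\Bigl(\bigoplus_r\kg{\cir r\cX}\otimes\QQ(\zeta_r)\Bigr)^{\aut\mmu_\infty}
\longrightarrow\kq(\cX)
\]
is an isomorphism, and it commutes with proper relatively tame push-forwards.
The stack may be singular, wild, or of mixed characteristic.

Sala starts from an intrinsic decomposition theorem for $\kq(\cX)$, quoted from
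other work, and treats $\rho_*$ and $\alpha_*$ separately. Each map is studied
first for a torus $T$, and then for $\GL_n$ by means of the isomorphism
$\kq(X,\GL_n)\simeq\kq(X,T)^W$. For $\rho_*$ one has to follow the Weyl groups
of the centralizer and of the normalizer of each $\mmu_r$. For $\alpha_*$ the
torus case is reduced by induction to a calculation on classifying stacks.

There are earlier results for stacks over $\CC$, with complex coefficients.
D.~Edidin and W.~Graham inverted $\rho_*$ in the smooth case \cite{EG05}. Later
they used a theorem of Merkurjev and an induction map built from the Weyl group
to show that restriction to a centralizer is bijective after completion
\cite{EG08}. A.~Krishna and B.~Sreedhar \cite{KS} built on these papers to obtain
a covariant isomorphism for singular stacks. Their argument also uses relative
moduli spaces, finite covers and an equivariant Riemann-Roch theorem.

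\medskip
In this paper we prove Sala's theorem without using any of these results. Write
$\cX=[X/G]$ with $G=\GL_n$. Whatever the characteristic of $X$, once the
\emph{coefficients} are extended to $\CC$ both sides split into summands indexed
by the conjugacy classes of elements $h\in\GL_n(\CC)$ of finite order. On each
summand $p_*$ is a nonzero multiple of the composite of the first two arrows in
\[
\K(X^h,Z)_1\xrightarrow{\ \tau\ }\K(X^h,Z)_h\xrightarrow{\ \rho_*\ }
\K(X,G)_h\xrightarrow{\ \res\ }\K(X,Z)_h ,
\]
where $Z$ is the centralizer of $h$. The map $\tau$ multiplies eigensheaves by
roots of unity, so it is bijective. The Koszul complex of $Z\subset G$ shows that
$\res\circ\rho_*$ is a unit times the push-forward along $X^h\subset X$, so it is
bijective too. It is therefore enough to know that $\res$ is \emph{injective},
and this follows from the splitting principle.

As far as we know, this treatment of $\rho_*$ is new, although resolving a
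diagonal by a Koszul complex is a classical device, familiar from the work of
Beilinson. The other ingredients are known, and we include their proofs.
Lemma~\ref{lem:support}(1) is R.~Thomason's generic slice and concentration
argument \cite{Th86,Th92}, as used in \cite{VV02}, and
Lemma~\ref{lem:support}(2) is the easy half of the restriction theorem of
\cite{EG08}. Lemma~\ref{lem:geom} is a form of the results recalled in
\cite[Section~3]{Sa}. The operator $\tau$ comes from \cite{EG05} (see also
\cite{To,KS}), and for smooth stacks over $\CC$ formula \eqref{eq:key} amounts to
the localization formula of that paper. The cartesian square in
Section~\ref{sec:taut} is a variant of one in \cite[Proposition~4.5]{Sa}.

\subsection*{Summary of the paper}

The first section describes the cyclotomic inertia in terms of fixed loci. The
second decomposes equivariant K-theory and identifies its geometric part; it
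contains the only reduction to a torus and the only induction in the paper. The
third section treats $\rho_*$, and the fourth treats the twist map.

In the fifth section we deduce the main theorem. We also obtain the formula
\cite[Theorem~6.3]{Sa} for $p_*^{-1}$ on a regular stack, without the assumption
made there that the stack be tame, Deligne-Mumford, or a quotient by a finite
group scheme.

\subsection*{Notation}

Throughout, $\cX=[X/G]$ is a separated algebraic stack with finite stabilizers
over a noetherian affine base, where $G=\GL_n$ and $X$ is a noetherian algebraic
space, necessarily separated. This includes the stacks of \cite{Sa}. Neither
coherent sheaves nor automorphism groups depend on the base, so we take all group
schemes over $\ZZ$.

The letter $H$ denotes a product of general linear groups, $T$ its diagonal
torus and $W$ its Weyl group. An \emph{$H$-space} is a separated noetherian
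algebraic space on which $H$ acts with finite stabilizers.

We write $\kq$ for the K-theory of coherent sheaves, in all degrees, and $\K_0$
for the Grothendieck ring of vector bundles, both tensored with $\QQ$. For an
$H$-space $Y$ we put
\[
\K(Y,H)=\kq([Y/H])\otimes_\QQ\CC .
\]
This is a module over $\R(H)$, the complexified Grothendieck ring of
representations of $H$ on free $\ZZ$-modules of finite rank. Characters identify
$\R(H)$ with the ring of $W$-invariant Laurent polynomials on $T(\CC)$
\cite[Th\'eor\`emes~4 and~5]{Se}. Its maximal ideals are therefore the ideals
$\frm_h=\{c: c(h)=0\}$, for $h\in T(\CC)/W$. Restriction to a subgroup is denoted
by $\res$.

A morphism is \emph{relatively tame} if its relative stabilizers are linearly
reductive \cite[Section~3]{AOV}. As in \cite{Sa}, a proper relatively tame
morphism acts on $\kq$ by derived direct image. Apart from functoriality, flat
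base change and the projection formula, the proof of the main theorem uses three
facts about K-theory.

\begin{enumerate}[(A)]
\item \emph{Localization} \cite[Theorem~2.7]{Th87}. An invariant closed subspace
$Y'\subset Y$ gives a long exact sequence of $\R(H)$-modules relating $\K(Y',H)$,
$\K(Y,H)$ and $\K(Y\setminus Y',H)$.
\item \emph{Bundles} \cite[Theorems~3.1 and~4.1]{Th87}. In $\kq$, the pull-back
from $[Y/H]$ to a projective bundle is injective, and the pull-back to a torsor
under a vector bundle is bijective.
\item \emph{Additivity} \cite[Section~3]{Qu}. For a finite exact sequence of
exact functors, the alternating sum of the induced maps on K-theory is zero.
\end{enumerate}

\section{The cyclotomic inertia of a quotient stack}

The stack $\cir r\cX$ classifies pairs $(\xi,a)$, where $\xi$ is an object of
$\cX$ and $a\colon\mmu_r\to\underline{\aut}\,\xi$ is a monomorphism
\cite{AGV,Sa}. The \emph{cyclotomic inertia} is $\ci\cX=\coprod_r\cir r\cX$. It
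is called \emph{finite} if the forgetful map $\rho\colon\ci\cX\to\cX$ is finite.
The group $\aut\mmu_\infty=\widehat\ZZ^\times$ acts on $\cir r\cX$, through its
quotient $(\ZZ/r)^\times$, by $(\xi,a)\mapsto(\xi,a\circ u)$.

Put $\zeta_r=e^{2\pi i/r}$. If $h\in T(\CC)$ has finite order $r$, there is a
unique homomorphism $\sigma_h\colon\mmu_r\to T$ over $\ZZ$ with
$\sigma_h(\zeta_r)=h$, and it is a closed embedding. For an $H$-space $Y$, we
write $Y^h$ for the closed subspace fixed by the group scheme $\sigma_h(\mmu_r)$.
When $H=G$, the standard representation splits into weight spaces for $\sigma_h$,
say $V=\bigoplus_{j\in\ZZ/r}V_j$, and the centralizer of $\sigma_h$ is
$Z_h=\prod_j\GL(V_j)$.

\begin{lemma}\label{lem:inertia}
We have $\cir r\cX=\coprod_h[X^h/Z_h]$, where $h$ runs over the elements of order
$r$ in $T(\CC)$ modulo $W$. The map $\rho$ is induced by the inclusions
$X^h\subset X$ and $Z_h\subset G$.
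\end{lemma}

\begin{proof}
An object $\xi$ of $\cX$ is a vector bundle $E$ of rank $n$ with an equivariant
map $\psi$ from its frame bundle to $X$. A homomorphism
$a\colon\mmu_r\to\underline{\aut}\,\xi$ is an action of $\mmu_r$ on $E$, that is,
a grading $E=\bigoplus_j E_j$, which leaves $\psi$ invariant. The ranks of the
$E_j$ are locally constant. Where they are constant, let $h$ have the eigenvalue
$\zeta_r^j$ with multiplicity $\rk E_j$. Then $a$ is a monomorphism exactly when
$h$ has order $r$. In that case the graded frames $V\to E$ form a $Z_h$-torsor,
on which $a$ acts as $\sigma_h$. Giving $\psi$ is the same as giving its
restriction to this torsor, and $\psi$ is $\mmu_r$-invariant exactly when the
restriction lands in $X^h$.
\end{proof}

\subsection*{Functoriality}

Let $f\colon\cY\to\cX$ be a morphism and $(\eta,b)$ an object of $\cir s\cY$. The
weights of $\mmu_s$ on the vector bundle underlying $f\eta$ are locally constant.
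So, locally, $\mmu_s\to\underline{\aut}\,f\eta$ factors uniquely as
\[
\mmu_s\xrightarrow{\ \pi\ }\mmu_r\xrightarrow{\ a\ }\underline{\aut}\,f\eta,
\qquad \pi(w)=w^{s/r},
\]
with $r\mid s$ and $a$ a monomorphism. Sending $(\eta,b)$ to $(f\eta,a)$ defines
an $\aut\mmu_\infty$-equivariant map $\ci f\colon\ci\cY\to\ci\cX$ such that
$\rho\circ\ci f=f\circ\rho$.

Suppose that both cyclotomic inertias are finite and that $f$ is proper and
relatively tame. The last identity shows that $\ci f$ is proper. It is also
relatively tame, because its relative stabilizers are closed subgroups of those
of $f$.

\section{The decomposition of equivariant K-theory}

Suppose that an $\R(H)$-module $M$ is killed by a finite product of maximal
ideals. By the Chinese remainder theorem $M=\bigoplus_hM_h$, where $M_h$ is the
submodule of elements killed by a power of $\frm_h$. We write $x_h$ for the
component of $x$ in $M_h$. The functor $M\mapsto M_h$ is exact, and any
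$c\in\R(H)$ with $c(h)\neq0$ acts invertibly on $M_h$.

\begin{lemma}\label{lem:support}
Let $Y$ be an $H$-space.
\begin{enumerate}[\upshape (1)]
\item The module $\K(Y,H)$ is killed by a finite product of ideals $\frm_h$,
where each $h$ has finite order and $Y^h\neq\emptyset$. Thus
$\K(Y,H)=\bigoplus_h\K(Y,H)_h$, and only such $h$ contribute.
\item For $h\in T(\CC)$, the map $\K(Y,H)_h\to\K(Y,T)_h$, $x\mapsto(\res x)_h$,
is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $[Y/T]\to[Y/H]$ is a tower of projective bundles (choose full flags in
the standard bundles) followed by a torsor under a vector bundle (split the
flags). So $\res\colon\K(Y,H)\to\K(Y,T)$ is injective, by (B).

(1) We may therefore take $H=T$. By (A) and noetherian induction, we may assume
that $Y$ is reduced and nonempty, and it is enough to prove the claim for one
nonempty invariant open $U\subset Y$.

The stabilizer of a generic point of $Y$ is a finite subgroup of a split torus
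over a field, so it comes from a finite diagonalizable subgroup $D\subset T$. The
stabilizer group scheme equals $D$ over a neighbourhood of that point. Since $T$
is commutative, it equals $D$ over the invariant open $U$ swept out by this
neighbourhood. The split torus $T/D$ acts freely on $U$, so $U$ is a $T/D$-torsor
over a noetherian algebraic space. Such a space has a dense open subscheme, so
after shrinking $U$ the torsor is trivial. Each character $\chi$ of $T/D$ then
gives a trivial line bundle on $[U/T]$, and $\chi-1$ kills $\K(U,T)$. These
elements generate the ideal $\prod_{h\in D(\CC)}\frm_h$. Finally, for
$h\in D(\CC)$ the map $\sigma_h$ factors through $D$, so $U^h=U\neq\emptyset$.

(2) For $x\in\K(Y,H)_h$ we have $\res x\in\bigoplus_{h'\in Wh}\K(Y,T)_{h'}$.
Permutation matrices act on $[Y/T]$ by automorphisms over $[Y/H]$. They fix
$\res x$ and permute these summands transitively. So if $(\res x)_h=0$, then
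$\res x=0$, and hence $x=0$.
\end{proof}

The \emph{geometric K-theory} $\kg\cY$ of $\cY=[Y/H]$ is the localization
$\Sigma^{-1}\kq(\cY)$, where $\Sigma\subset\K_0(\cY)$ is the set of classes whose
rank is nowhere zero.

\begin{lemma}\label{lem:geom}
Let $M\subset\kq(\cY)$ consist of the elements that are killed by some power of
each class of rank zero in $\K_0(\cY)$. Then $M\to\kg\cY$ is bijective, and
$M\otimes\CC=\K(Y,H)_1$.
\end{lemma}

\begin{proof}
We first show that classes of rank zero act nilpotently on $\K(Y,H)_1$. We may
assume that $\cY$ is connected, and it suffices to treat $[E]-d$, where $E$ is a
vector bundle of rank $d$. Write $\cY=[Y'/(H\times\GL_d)]$, where $Y'\to Y$ is
the frame bundle of $E$. As $\GL_d$ acts freely on $Y'$, the fixed locus of
$(1,h')$ is empty for every $h'\neq1$ of finite order. By
Lemma~\ref{lem:support}(1),
\[
\K(Y,H)_1=\K(Y',H\times\GL_d)_{(1,1)} .
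\]
The class $[E]-d$ comes from $\frm_{(1,1)}$, so it is nilpotent on this module.

The ideals $\frm_h$ of Lemma~\ref{lem:support}(1) meet the rational
representation ring in maximal ideals, and only $h=1$ gives the augmentation
ideal. So there is a rational virtual representation $\varepsilon$ of rank $1$
that acts on $\K(Y,H)$ as the projection onto $\K(Y,H)_1$. On
$\varepsilon\kq(\cY)$ the classes of rank zero are nilpotent, and hence $\Sigma$
acts invertibly. On the complement $(1-\varepsilon)\kq(\cY)$, the class
$\varepsilon\in\Sigma$ acts as zero and the class $1-\varepsilon$, of rank zero,
as the identity. Therefore $M=\varepsilon\kq(\cY)\simeq\Sigma^{-1}\kq(\cY)$.
\end{proof}

We identify $\kg\cY$ with the direct summand $M$; this is the embedding used in
\cite{Sa}. By the projection formula $c^Nf_*x=f_*((f^*c)^Nx)$, \emph{proper
relatively tame push-forwards preserve geometric K-theory}.

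\section{The push-forward of the tautological part}\label{sec:taut}

From now on $\cX$ has finite cyclotomic inertia. Fix $h\in T(\CC)$ of order $r$,
write $Z=Z_h$, and let $\iota\colon[X^h/Z]\to[X/Z]$ be the inclusion. The summand
$\K(X^h,Z)_h$ is one piece of what is called the tautological part in \cite{Sa}.
Since $\rho_*$ is $\R(G)$-linear, it sends this summand into $\K(X,G)_h$.

Consider the representation of $Z\times Z$
\[
N=\bigoplus_{j\neq k}V_j^\vee\boxtimes V_k ,
\qquad\text{and put}\qquad
\delta=\lambda_{-1}(N)=\sum_l(-1)^l[\textstyle\bigwedge^lN]\in\R(Z\times Z).
\]
Let $\lambda\in\R(Z)$ be the restriction of $\delta$ to the diagonal. Then
\begin{equation}\label{eq:unit}
\delta(h,h)=\lambda(h)=
\prod_{j\neq k}\bigl(1-\zeta_r^{\,k-j}\bigr)^{\rk V_j\cdot\rk V_k}\neq0 .
\end{equation}

\begin{proposition}\label{prop:rho}
For every $x\in\K(X^h,Z)_h$ we have
\begin{equation}\label{eq:key}
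\bigl(\res\rho_*(\lambda x)\bigr)_h=\iota_*x\qquad\text{in }\K(X,Z)_h .
\end{equation}
The map $\rho_*\colon\K(X^h,Z)_h\to\K(X,G)_h$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $Z\times Z$ act on $Y=X\times_\cX X^h=G\times X^h$ by
$(z_1,z_2)(g,y)=(z_1gz_2^{-1},z_2y)$. There is a cartesian square
\[
\begin{tikzcd}
{[Y/(Z\times Z)]}\ar[r,"m"]\ar[d,"q"'] & {[X/Z]}\ar[d]\\
{[X^h/Z]}\ar[r,"\rho"] & {[X/G].}
\end{tikzcd}
\]
Here $m(g,y)=gy$ is equivariant for the first projection $Z\times Z\to Z$, and
$q(g,y)=y$ for the second. The horizontal maps are finite and the vertical ones
are flat. So $Y$ is a $(Z\times Z)$-space, and $\res\rho_*=m_*q^*$. The map
$y\mapsto(1,y)$ and the diagonal of $Z$ define a closed embedding
\[
\Delta\colon[X^h/Z]\simeq[(Z\times X^h)/(Z\times Z)]\subset[Y/(Z\times Z)],
\]
with $q\Delta=\mathrm{id}$ and $m\Delta=\iota$.

\step{Step 1} The space $Y$ is open in the affine space
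$\operatorname{End}(V)\times X^h$ over $X^h$. The subspace $Z\times X^h$ is cut
out by some of the coordinates, namely the entries of the off-diagonal blocks
$V_k\to V_j$ of $g$. These entries form an invariant section of $N^\vee$ over
$Y$. For each coherent sheaf $F$ on $[X^h/Z]$, the Koszul complex
\[
\cdots\longrightarrow\textstyle\bigwedge^2N\otimes q^*F\longrightarrow
N\otimes q^*F\longrightarrow q^*F\longrightarrow\Delta_*F\longrightarrow0
\]
is therefore exact. Its terms are exact functors of $F$, so (C) gives
$\Delta_*=\delta\cdot q^*$. Combining this with the projection formula, we get
\begin{equation}\label{eq:koszul}
\delta\cdot q^*(\lambda x)=\Delta_*(\lambda x)=\delta\cdot\Delta_*x .
\end{equation}

\step{Step 2} Consider $v=q^*(\lambda x)-\Delta_*x$ in $\K(Y,Z\times Z)$. By
\eqref{eq:unit} and \eqref{eq:koszul}, its component at $(h,h)$ vanishes. Both
$q^*$ and $\Delta_*$ are linear over the second copy of $\R(Z)$, and
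$x\in\K(X^h,Z)_h$, so the components of $v$ at $(h_1,h_2)$ with $h_2\neq h$
vanish as well. Thus only components with $h_1\neq h$ remain. As $m_*$ is linear
over the first copy of $\R(Z)$, it follows that $(m_*v)_h=0$. This is
\eqref{eq:key}.

\step{Step 3} We have $\K(X\setminus X^h,Z)_h=0$ by Lemma~\ref{lem:support}(1).
So $\iota_*\colon\K(X^h,Z)_h\to\K(X,Z)_h$ is bijective, by (A). By
\eqref{eq:unit} and \eqref{eq:key}, the composite
\[
\K(X^h,Z)_h\xrightarrow{\ \rho_*\ }\K(X,G)_h
\xrightarrow{\ (\res\,\cdot\,)_h\ }\K(X,Z)_h
\]
is then bijective. The second arrow is injective, because the injection
$\K(X,G)_h\to\K(X,T)_h$ of Lemma~\ref{lem:support}(2) factors through it. Hence
both arrows are bijective.
\end{proof}

\section{The twist map}

The group $\mmu_r$ acts through $a$ on each object $(\xi,a)$ of $\cir r\cX$,
compatibly with all arrows. So every coherent sheaf on $\cir r\cX$ is
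functorially a sum of eigensheaves, and every class $x$ in K-theory is a sum
$\sum_{j\in\ZZ/r}x^{(j)}$ of classes of weight $j$.

Twisting an object by a $\mmu_r$-torsor, through this action, defines the
\emph{twist map}
\[
\alpha\colon\cir r\cX\times\cB\mmu_r\longrightarrow\cir r\cX .
\]
The K-theory of its source is $\kq(\cir r\cX)\otimes\Lambda_r$, where
$\Lambda_r=\QQ[t]/(t^r-1)$ and $t$ is the standard character of $\mmu_r$. Over
$[X^h/Z_h]$, the map $\alpha$ is induced by the surjection
$Z_h\times\mmu_r\to Z_h$, $(z,w)\mapsto z\sigma_h(w)$. Hence $\alpha_*$ takes
invariants under the kernel $\{(\sigma_h(w),w^{-1})\}$, and
\begin{equation}\label{eq:alpha}
\alpha_*(x\otimes t^j)=x^{(j)},\qquad \alpha^*x=\sum_jx^{(j)}\otimes t^j .
\end{equation}

We view $\Lambda_r\otimes\CC$ as the ring of functions on the complex $r$th roots
of unity. The direct factor $\QQ(\zeta_r)\subset\Lambda_r$ consists of the
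elements supported on the primitive roots. The indicator function of $\zeta_r$ is
$e_r=\frac1r\sum_j\zeta_r^{-j}t^j$, and \eqref{eq:alpha} gives
\begin{equation}\label{eq:tau}
\alpha_*(x\otimes e_r)=\frac1r\,\tau(x),
\qquad\text{where}\quad\tau(x)=\sum_j\zeta_r^{-j}x^{(j)} .
\end{equation}

\begin{lemma}\label{lem:twist}
The map $\tau$ is an automorphism of the vector space $\K(X^h,Z_h)$, and it
carries $\K(X^h,Z_h)_1$ onto $\K(X^h,Z_h)_h$.
\end{lemma}

\begin{proof}
The inverse of $\tau$ is $x\mapsto\sum_j\zeta_r^{j}x^{(j)}$. For $c\in\R(Z_h)$,
put $c'(z)=c(h^{-1}z)$. If $c$ is the class of a representation on which
$\sigma_h$ has weight $j$, then $c'=\zeta_r^{-j}c$, and so $\tau(cx)=c'\tau(x)$.
Such classes span $\R(Z_h)$, because $\sigma_h$ is central, so the identity holds
for all $c$. The ring automorphism $c\mapsto c'$ carries $\frm_1$ onto $\frm_h$.
\end{proof}

\section{The main result}

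Let $u\in\aut\mmu_\infty$ act on $\kq(\cir r\cX)\otimes\Lambda_r$ by
$x\otimes t^j\mapsto u_*x\otimes t^{uj}$. As $u_*$ sends weight $j$ to weight
$uj$, formula \eqref{eq:alpha} shows that $\alpha_*$ and $\alpha^*$ are
equivariant. Since $\rho\circ u=\rho$, the map $\rho_*\alpha_*$ is invariant. Set
\[
L(\cX)=\Bigl(\bigoplus_r\kg{\cir r\cX}\otimes\QQ(\zeta_r)\Bigr)^{\aut\mmu_\infty},
\]
and let $p_*\colon L(\cX)\to\kq(\cX)$ be the restriction of $\rho_*\alpha_*$.
This is the map $\rho_*\circ\beta_\cX$ of \cite{Sa}.

A morphism $f\colon\cY\to\cX$ induces a map
\[
\tilde f\colon\coprod_s\cir s\cY\times\cB\mmu_s\longrightarrow
\coprod_r\cir r\cX\times\cB\mmu_r ,
\]
equal to $\ci f\times\cB\pi$ over the open and closed part of $\cir s\cY$ that
maps to $\cir r\cX$.

\begin{theorem}[{\cite[Theorem~6.2]{Sa}}]\label{thm:main}
If $\cX$ has finite cyclotomic inertia, then $p_*$ is an isomorphism. Its inverse,
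the Lefschetz-Riemann-Roch map
\[
\cL\colon\kq(\cX)\longrightarrow
\Bigl(\bigoplus_r\kg{\cir r\cX}\otimes\QQ(\zeta_r)\Bigr)^{\aut\mmu_\infty},
\]
is covariant: for every proper relatively tame morphism $f\colon\cY\to\cX$ of
such stacks, $\tilde f_*$ maps $L(\cY)$ into $L(\cX)$, and
$\cL\circ f_*=\tilde f_*\circ\cL$.
\end{theorem}

\begin{proof}
\step{Step 1} It suffices to prove that $p_*\otimes\CC$ is bijective. The
translates of $e_r$ under $(\ZZ/r)^\times$ form a basis of
$\QQ(\zeta_r)\otimes\CC$, which this group permutes freely. So each element of
the $r$th summand of $L(\cX)\otimes\CC$ can be written uniquely as
\[
\langle x\rangle=\sum_{u\in(\ZZ/r)^\times}u(x\otimes e_r),
\qquad x\in\kg{\cir r\cX}\otimes\CC .
\]
By Lemmas~\ref{lem:inertia} and~\ref{lem:geom}, this identifies
$L(\cX)\otimes\CC$ with $\bigoplus_h\K(X^h,Z_h)_1$, where $h$ runs over the
elements of finite order in $T(\CC)$ modulo $W$. The invariance of
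$\rho_*\alpha_*$ and \eqref{eq:tau} give
\begin{equation}\label{eq:p}
p_*\langle x\rangle=\frac{\phi(r)}{r}\,\rho_*\tau(x),
\end{equation}
where $\phi$ is Euler's function. By Lemma~\ref{lem:twist} and
Proposition~\ref{prop:rho}, $\rho_*\tau$ maps $\K(X^h,Z_h)_1$ bijectively onto
$\K(X,G)_h$. By Lemma~\ref{lem:support}(1), $\K(X,G)$ is the direct sum of these
subspaces. So $p_*$ is bijective.

\step{Step 2} We have $\tilde f_*=(\ci f)_*\otimes\pi_*$, where
$\pi_*\colon\Lambda_s\to\Lambda_r$ takes invariants under $\ker\pi$. Both factors
are $\aut\mmu_\infty$-equivariant. The first preserves geometric K-theory, as we
saw after Lemma~\ref{lem:geom}. The second averages a function over the fibres of
$w\mapsto w^{s/r}$. This map sends primitive $s$th roots to primitive $r$th
roots, so $\pi_*\QQ(\zeta_s)\subset\QQ(\zeta_r)$. Hence
$\tilde f_*L(\cY)\subset L(\cX)$.

A morphism of stacks commutes with twisting by torsors, so
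$\alpha\circ\tilde f\simeq\ci f\circ\alpha$. Together with
$\rho\circ\ci f=f\circ\rho$, this gives $p_*\tilde f_*=f_*p_*$.
\end{proof}

\subsection*{The regular case}

Formula \eqref{eq:key} also computes $\cL$ when $\cX$ and $\ci\cX$ are regular,
which we now assume. Let $C$ be the conormal bundle of $X^h$ in $X$. We need one
more fact, the self-intersection formula for an invariant closed embedding of
regular spaces: $\iota^*\iota_*$ is multiplication by $\lambda_{-1}(C)$
\cite[Theorem~2.1]{VV03}.

On $[X^h/Z_h]$, the map $\rho$ is $\iota$ followed by the smooth map
$[X/Z_h]\to[X/G]$, whose cotangent bundle is the restriction $N|_{Z_h}$ of $N$ to
the diagonal. So $\rho$ has the virtual conormal bundle $\cN=C-N|_{Z_h}$, which is
the class of the conormal sheaf when $\rho$ is unramified.

The \emph{tautological part} of $\kq(\ci\cX)$ is the direct summand whose
complexification is the sum of the $\K(X^h,Z_h)_{h^u}$, for $h$ of any order $r$
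and $u\in(\ZZ/r)^\times$. The operator
$\lambda_{-1}(\cN)=\lambda_{-1}(C)\lambda^{-1}$ is defined and invertible on it.
Indeed $C^{(0)}=0$, since the first-order thickening of $X^h$ in $X$ with ideal
$C^{(0)}$ is fixed by $\sigma_h$. Hence $\tau^{-1}\lambda_{-1}(C)\tau$ is
multiplication by a class of rank $\prod_j(1-\zeta_r^j)^{\rk C^{(j)}}\neq0$, and
is invertible on $\K(X^h,Z_h)_1$ by Lemma~\ref{lem:geom}. Together with
\eqref{eq:unit} this settles the case $u=1$. For the other summands, replace
$\zeta_r$ by $\zeta_r^u$.

Following \cite{Sa}, define $p^*\colon\kq(\cX)\to L(\cX)$ by applying $\rho^*$,
projecting to the tautological part, dividing by $\lambda_{-1}(\cN)$, applying
$\alpha^*$, and projecting to $\bigoplus_r\kg{\cir r\cX}\otimes\QQ(\zeta_r)$. Each
of these operations is equivariant, so the result lies in $L(\cX)$.

\begin{theorem}\label{thm:regular}
Let $\cX$ be regular, with finite and regular cyclotomic inertia. Then $p^*p_*$
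is multiplication by $\phi(r)/r$ on the $r$th summand of $L(\cX)$. Equivalently,
the $r$th component of $\cL$ is $r/\phi(r)$ times that of $p^*$.
\end{theorem}

\begin{proof}
Let $x\in\K(X^h,Z_h)_1$ and put $y=\rho_*\tau(x)\in\K(X,G)_h$. By \eqref{eq:p},
we must show that $p^*y=\langle x\rangle$. By \eqref{eq:alpha}, the coefficient
of $e_r$ in $\alpha^*v$ is $\tau^{-1}v$, for any $r$ and any class $v$ on
$\cir r\cX$. So Lemma~\ref{lem:twist} shows that, under the identification made
in Step~1 above, the component of $p^*y$ in $\K(X^{h'},Z_{h'})_1$ is
\[
\tau^{-1}\bigl(\lambda_{-1}(\cN)^{-1}(\rho^*y)_{h'}\bigr),
\]
where $\rho^*y$ is taken on $[X^{h'}/Z_{h'}]$. This vanishes unless $h'$ is
conjugate to $h$, because $\rho^*$ is $\R(G)$-linear. For $h'=h$, formula
\eqref{eq:key} gives
\[
(\rho^*y)_h=\iota^*(\res y)_h=\iota^*\iota_*\bigl(\lambda^{-1}\tau(x)\bigr)
=\lambda_{-1}(\cN)\,\tau(x),
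\]
so the component is $x$.
\end{proof}

\end{document}
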